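\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zn}{\mathbb{Z}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PM}{\mathfrak{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sss}{{\vec s}}
\newcommand{\vl}{{\vec l}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Multilinear multipliers at critical regularity]{Weak type and Lorentz bounds for multilinear multipliers at critical Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
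We determine all indices for which an $L^r$-based product Sobolev condition on the symbol forces a multilinear Fourier multiplier to map a product of Hardy spaces into weak $L^p$. The result covers every $1<r<\infty$ and every boundary case. For $r\le 2$, weak type holds on the whole critical surface on which Grafakos and Park showed that strong type fails, and we find the optimal Lorentz target there. For $r>2$, weak type holds only on part of the critical surface. That part is described by three explicit conditions, one of which cuts through the interior of a face.
\end{abstract}

\maketitle

\section{Introduction}

H\"ormander's theorem \cite{Ho} says that a function on $\rn$ is an $L^p$ Fourier multiplier, $1<p<\infty$, if its rescaled dyadic pieces are bounded in the Sobolev space $L^2_s$ for some $s>n/2$. Calder\'on and Torchinsky \cite{CT} extended it to Hardy spaces and to the spaces $L^r_s$. For $1<p<\infty$ it suffices that $s>n/r$ and $s>n|1/p-1/2|$; see \cite{GHHN}. The $L^p$ estimate fails when $s=n|1/p-1/2|$ \cite{Sl}. At critical smoothness one looks instead for a Lorentz target, as in Seeger's $H^1\to L^{1,2}$ theorem for the Besov space $B^{n/2}_{2,1}$ \cite{Se}.

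We study this question for the $m$-linear operators, $m\ge2$,
\[
T_\sigma(f_1,\dots,f_m)(x)=\int_{(\rn)^m}\sigma(\xi)\prod_{k=1}^m\wh{f_k}(\xi_k)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_m)}\,d\xi .
\]
Let $\Psi$ be a smooth function on $(\rn)^m$, supported in $1/2\le|\xi|\le2$, whose dyadic dilates sum to $1$ away from the origin. Put
\[
\|F\|_{L^r_\sss}=\Big\|\prod_{k=1}^m(I-\Delta_k)^{s_k/2}F\Big\|_{L^r},\qquad
\mathcal L^r_\sss[\sigma]=\sup_{j\in\zz}\|\sigma(2^j\cdot)\Psi\|_{L^r_\sss}.
\]
Throughout, $1<r<\infty$, $s_k\ge0$, $0<p_k\le\infty$, $0<q\le\infty$, and $1/p=\sum_k1/p_k>0$. We ask when
\begin{equation}\label{bound}
\|T_\sigma(f_1,\dots,f_m)\|_{L^{p,q}(\rn)}\lesssim\mathcal L^r_\sss[\sigma]\prod_{k=1}^m\|f_k\|_{H^{p_k}(\rn)}
\end{equation}
holds for all bounded $\sigma$ and all Schwartz functions $f_k$. Here $H^{p_k}=L^{p_k}$ for $p_k>1$.

The theory was begun, with isotropic Sobolev spaces, by Tomita \cite{To} and Grafakos and Si \cite{GS}. For $r=2$ and $q=p$, estimate \eqref{bound} was proved in \cite{MT,GMT,GN,GMNT}, and Park \cite{Pa} showed that it fails on the boundary of the range found there. Grafakos and Park then obtained the following characterization.

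\begin{theoremA}[\cite{GP}]
Let $1<r\le2$ and $q=p$. Then \eqref{bound} holds if and only if $s_k>n/r$ for all $k$ and $\sum_k(1/p_k-s_k/n)_+<1/r'$.
\end{theoremA}

They left the case $r>2$ open. For isotropic spaces and $m=2$, that range is treated in \cite{GHH,GN2} under strict inequalities.

Our subject is the boundary, where the strong estimate breaks down. Set
\begin{gather*}
\rho=\min(r,2),\qquad \theta_k=\max\Big(\frac1\rho,\frac1{p_k}\Big)-\frac{s_k}n,\\
J=\{k:\theta_k>0\},\qquad P=\{k\in J:p_k<2\},\qquad \Theta=\sum_{k\in J}\theta_k .
\end{gather*}

\begin{theorem}\label{main}
Let $1<r<\infty$. Estimate \eqref{bound} holds with $q=\infty$ if and only if
\begin{equation}\label{basic}
\frac{s_k}n>\max\Big(\frac1r,\ \frac12-\frac1{p_k}\Big),\qquad 1\le k\le m,
\end{equation}
and either $\Theta<1/\rho'$, or $\Theta=1/\rho'$ and the following three conditions hold:
\begin{itemize}
\item[(a)] $P\ne\emptyset$;
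\item[(b)] $s_k>n/2$ for every $k\notin J$;
\item[(c)] if $P=\{k\}$ and $P\neq J$, then $s_k/n\ge1-1/p_k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{lorentz}
Assume the conditions of Theorem \ref{main}. If $\Theta<1/\rho'$, then \eqref{bound} holds exactly for $q\ge p$. If $\Theta=1/\rho'$, then \eqref{bound} requires $q>p$. If $\Theta=1/\rho'$ and $P=J$, then \eqref{bound} holds exactly for $q\ge q_*$, where
\[
\frac1{q_*}=\frac1\rho+\sum_{k:\,\theta_k<0}\frac1{p_k}.
\]
\end{theorem}

When $r\le2$, condition \eqref{basic} reads $s_k>n/r$. It implies $P=J$, and (a)--(c) are automatic on the critical surface $\Theta=1/r'$. So in this range \eqref{bound} is decided for all values of all the indices, and Theorem A is the case $q=p$. For example, if $m=r=2$, $s_1,s_2>n/2$ and $s_1+s_2=3n/2$, the estimate $H^1\times H^1\to L^{1/2,q}$ holds if and only if $q\ge2$.

For $r>2$ the answer is less uniform. Take $m=2$, $(p_1,p_2)=(3/2,2)$ and $r>6$. The segment $s_1+s_2=2n/3$, $n/r<s_2<n/2$, is critical, and weak type holds on it if and only if $s_2\le n/3$.

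\subsection{Necessary conditions}
Let $D=\{k:\theta_k\ge0,\ p_k<2\}$.

\begin{proposition}\label{nec1}
If \eqref{bound} holds, then $q\ge p$ and \eqref{basic} holds. If also $P\ne\emptyset$ and $\Theta\ge1/\rho'$, then $\Theta=1/\rho'$, condition \textup{(b)} holds, and
\begin{equation}\label{qnec}
\frac1q\le\frac1\rho+\sum_{k\notin D}\frac1{p_k}.
\end{equation}
\end{proposition}

\begin{proposition}\label{nec2}
If $r>2$, $\Theta\ge1/2$ and \eqref{bound} holds, then \textup{(a)} and \textup{(c)} hold.
\end{proposition}

The right side of \eqref{qnec} is less than $1/p$, since $p_k<\rho$ for $k\in P$. It equals $1/q_*$ when $P=J$. Hence these propositions give the necessity in both theorems. The first uses kernels on a diagonal, as in \cite{Pa,GP}, and random signs, as in \cite{GHHN,GHH}. The second uses quadratic phases, which allow many scales of the kernel to act coherently on the same functions.

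\subsection{Sufficient conditions}
The sufficiency follows from Theorem A and the next three propositions. In each of them \eqref{basic} is assumed.

\begin{proposition}\label{suf1}
If $r\le2$ and $\Theta=1/r'$, then \eqref{bound} holds with $q=q_*$.
\end{proposition}

\begin{proposition}\label{suf2}
Let $r>2$. If $\Theta<1/2$, then \eqref{bound} holds with $q=p$. If $\Theta=1/2$, $P=J$ and \textup{(b)} holds, then \eqref{bound} holds with $q=q_*$.
\end{proposition}

\begin{proposition}\label{suf3}
If $r>2$, $\Theta=1/2$, $|J|\ge2$ and \textup{(a)--(c)} hold, then \eqref{bound} holds with $q=\infty$.
\end{proposition}

The first two are obtained by interpolation from cases with $|J|=1$, which reduce to vector-valued linear estimates. This method does not give Proposition \ref{suf3}, because the cases one would start from violate (b). There we split the symbol by a stopping time argument, a multiscale form of the splitting into heavy and light columns used by Grafakos, He and Honz\'ik \cite{GHH}. We then take geometric means of pointwise bounds.

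\medskip
\noindent{\bf Remark.} One question about \eqref{bound} is not settled here. When $r>2$, $\Theta=1/2$ and $P\ne J$, we decide whether weak type holds, but we do not find the least admissible $q$.

\medskip
\noindent{\bf Organization.} Section \ref{prelim} collects the tools. Sections \ref{s3}--\ref{s7} prove the five propositions in order. Three lemmas needed in Section \ref{s7} are proved in Section \ref{s8}.

\medskip
\noindent{\bf Notation.} We write $\br x=(1+4\pi^2|x|^2)^{1/2}$, $\ee(t)=e^{2\pi it}$, $s_I=\sum_{k\in I}s_k$ and $1/p_I=\sum_{k\in I}1/p_k$. The dyadic cubes of side $2^{-j}$ form the set $\DD_j$. The Hardy--Littlewood maximal operator is $\MM$, and $\MM_\delta g=(\MM|g|^\delta)^{1/\delta}$. Norms of vectors are denoted by $|\cdot|$, and $M$ is a large even integer depending on the indices.

\section{Preliminaries}\label{prelim}

Fix a Schwartz function $\phi$ with $\wh\phi=1$ for $|\xi|\le1$ and $\wh\phi=0$ for $|\xi|\ge2$. Let $\phi_j=2^{jn}\phi(2^j\cdot)$ and $\psi_j=\phi_j-\phi_{j-1}$. We use the maximal, square function and atomic descriptions of $H^p$, and the following standard facts.

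(F1) H\"older's inequality holds in Lorentz spaces. If $p<1$ and $q\ge p$, then $\|\sum g_i\|_{L^{p,q}}^p\lesssim\sum\|g_i\|_{L^{p,q}}^p$; see \cite{ST}.

(F2) A bounded Banach-valued function $g$ with spectrum in $\{|\xi|\lesssim2^j\}$ satisfies Peetre's inequality $\sup_Q|g|\lesssim\inf_Q\MM_\delta g$ for $Q\in\DD_j$. Let $p<\infty$. Then $\MM_\delta$ is bounded on $L^{p,q}(\ell^b)$ for $\delta<\min(p,q,b)$. Also,
\[
\Big\|\sum_jg_j\Big\|_{L^{p,q}}\lesssim\|(g_j)\|_{L^{p,q}(\ell^2)}
\]
for finite sums in which $g_j$ has spectrum in $\{|\xi|\approx2^j\}$. The last two statements follow from their versions in $L^a(w)$, $w\in A_1$ \cite{Bu}. Take $a<\min(p,q)$ and $w=\MM_{1+\epsilon}h$, with $h$ in the associate space of $L^{p/a,q/a}$.

(F3) Let $L^{\vec r}_\sss$, $1<r_k<\infty$, be the Sobolev spaces built on mixed norms with a fixed order of integration. They form a complex interpolation scale. Multiplication by a $C_c^\infty$ function is bounded on them and allows any $r_k$ to be lowered. These are consequences of the mixed-norm multiplier theorem \cite{Li}.

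(F4) Multilinear maps from products of Banach spaces and Hardy spaces into vector-valued $L^{p,q}$ obey complex interpolation, with $1/p_k$, $1/p$ and $1/q$ affine in the parameter; see \cite{CT,GM}. Indeed, one embeds the data in analytic families and uses that the logarithm of the norm of the output is subharmonic. One then applies the inequalities of H\"older and Minkowski in the normable spaces $L^{p/\delta,q/\delta}$. We only vary finite exponents $p_k$.

An \emph{admissible family} is a finite family $(\sigma_j)$, indexed by integers, of smooth functions supported in a fixed annulus of $(\rn)^m$. We write $T_j$ for the operator with symbol $\sigma_j(2^{-j}\cdot)$, and $T=\sum_jT_j$. By truncation, mollification and Fatou's lemma, \eqref{bound} follows from a uniform bound for $T$ over admissible families with $\|\sigma_j\|_{L^r_\sss}\le1$.

Our counterexamples are built on $\zn$. For finitely supported $K$ on $(\zn)^m$, let
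\[
U_K\vec f(x)=\sum_yK(y)\prod_kf_k(x-y_k),\quad
[K]=\Big\|\sum_yK(y)\prod_k\br{y_k}^{s_k}\ee(-y\cdot\xi)\Big\|_{L^r(\mathbb T^{mn})}.
\]

\begin{lemma}\label{transfer}
If \eqref{bound} holds, then $\|U_K\vec f\|_{\ell^{p,q}}\lesssim[K]\prod_k\|f_k\|_{\ell^{p_k}}$ for finitely supported $f_k$.
\end{lemma}

\begin{proof}
Choose $\wh\eta\in C_c^\infty(\rn\setminus\{0\})$ whose integer translates sum to $1$, so that $\eta=\delta_0$ on $\zn$. The functions $F_k=\sum_yf_k(y)\eta(\cdot-y)$ satisfy $\|F_k\|_{H^{p_k}}\lesssim\|f_k\|_{\ell^{p_k}}$. Let $\sigma=\Xi\sum_yK(y)\ee(-y\cdot\xi)$, where $\Xi$ is an annular cutoff equal to $1$ on $(\operatorname{supp}\wh\eta)^m$. Then $\mathcal L^r_\sss[\sigma]\lesssim[K]$, and $T_\sigma\vec F=U_K\vec f$ on $\zn$. Since $T_\sigma\vec F$ has spectrum in a fixed ball, (F2) finishes the proof.
\end{proof}

As in \cite{GP}, we use the maximal functions
\[
\PM_jg(x)=\Big(\int|g(x-2^{-j}y)|^t\br y^{-st}dy\Big)^{1/t}.
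\]
The case $s=n/p$ below is a variant of Fefferman's weak type estimate for $g_\lambda^*$ \cite{Fe}.

\begin{lemma}\label{maximal}
Let $1<t\le2$, $0<p\le\infty$, $s>n/t$ and $s\ge n/p$. Put $q=p$ if $s>n/p$, and $q=\infty$ otherwise. Uniformly in $u\ge-C$,
\[
\|(\PM_j(\phi_{j-u}*f))_j\|_{L^{p,q}(\ell^\infty)}\lesssim\|f\|_{H^p}.
\]
If $p<\infty$, then also $\|(\PM_j(\psi_{j-u}*f))_j\|_{L^{p,q}(\ell^2)}\lesssim\|f\|_{H^p}$.
\end{lemma}

\begin{proof}
If $g$ has spectrum in $\{|\xi|\le2^{j-u+1}\}$, then $\PM_jg\lesssim\PM_{j-u}g$. Indeed, $|g|\lesssim\PM_{j-u}g(x)$ within distance $2^{u-j}$ of $x$, and farther away the weights compare because $st>n$. So we may take $u=0$.

For $Q\in\DD_j$ let $c_Q$ be the supremum on $Q$ of $|\phi_j*f|$ or of $|\psi_j*f|$, and let $b=\infty$ or $b=2$ accordingly. Then $F=\|(c_Q\one_Q)_Q\|_{\ell^b}$ satisfies $\|F\|_p\lesssim\|f\|_{H^p}$. It suffices to estimate
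\[
h_j(x)=\Big(\sum_{Q\in\DD_j}c_Q^t\br{2^j(x-x_Q)}^{-st}\Big)^{1/t},
\]
where $x_Q$ is the center of $Q$. If $s>n/p$, take $n/s<a<\min(p,t)$. Summing over dyadic shells and using $\ell^a\subset\ell^t$ gives $h_j\lesssim\MM_a(\sum_{Q\in\DD_j}c_Q\one_Q)$, which suffices.

Let $s=n/p$, so that $p<t$. By homogeneity we only need to bound the measure of $\{\|(h_j)\|_{\ell^b}>C\}$ by a multiple of $\|F\|_p^p$. Let $W$ run over the maximal dyadic cubes on which the mean of $F^p$ exceeds $1$. Then $\sum|W|\le\|F\|_p^p$.

The part of $F$ formed from cubes contained in no $W$ is constant on each $W$, so it is $\lesssim\min(F,1)$. If $b=\infty$, these cubes contribute a bounded function. If $b=2$, Jensen's inequality shows that their contribution has squared $L^2$ norm $\lesssim\int\min(F,1)^2\le\|F\|_p^p$.

At most $2\lambda^{-1}\int_WF^p$ cubes $Q\subset W$ satisfy $c_Q^p|Q|>\lambda$, because over such cubes $\sum|Q|^{-1}\one_Q\le2F^p/\lambda$. Hence $\sum_{Q\subset W}(c_Q^p|Q|)^{t/p}\lesssim|W|^{t/p}$. Outside $\bigcup3W$, the cubes contained in some $W$ therefore contribute at most $C\sum_W(|W|\,|x-x_W|^{-n})^{t/p}$ to $\sum_jh_j^t$. The integral of this function outside $\bigcup3W$ is $\lesssim\sum|W|$. Since $t\le b$, Chebyshev's inequality completes the proof.
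\end{proof}

The next lemma removes the variables in which there is enough smoothness. Let $I\subset\{1,\dots,m\}$ with $p_I<\infty$, and let $1<t\le2$. Let $X$ be the space of functions $\tau$ of $(\xi_k)_{k\notin I}$, normed by $\|\prod_{k\notin I}\br{y_k}^{s_k}\tau^\vee\|_{L^{t'}}$. We take $X=\mathbb C$ if there are no such variables. Put
\[
G_j(x)=\Big|\int\sigma_j(2^{-j}\xi_I,\cdot)\prod_{k\in I}\wh{f_k}(\xi_k)\ee(x\cdot\xi_k)\,d\xi_I\Big|_X .
\]

\begin{lemma}\label{para}
Assume that $s_k>n/t$ and $s_k\ge n/p_k$ for $k\notin I$. Let $u\ge0$. Suppose that $|\sum_{k\in I}\xi_k|\approx2^{-u}$ at those points of $\operatorname{supp}\sigma_j$ where $|\xi_k|\le c2^{-u}$ for all $k\notin I$. Then
\[
\|T\vec f\|_{L^{p,q}}\lesssim(1+u)^C\|(G_j)\|_{L^{p_I,q_0}(\ell^2)}\prod_{k\notin I}\|f_k\|_{H^{p_k}},\quad
\frac1q=\frac1{q_0}+\sum_{\substack{k\notin I\\ s_k>n/p_k}}\frac1{p_k}.
\]
\end{lemma}

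\begin{proof}
H\"older's inequality gives $|T_j\vec f|\le G_j\prod_{k\notin I}\PM_jf_k$, with $s=s_k$ in the $k$th factor. In $T_j$ we may replace each $f_k$, $k\notin I$, by $\phi_{j+C}*f_k$. Now replace these functions, one at a time, by $\phi_{j-u-C}*f_k$. The resulting term has spectrum in $\{|\xi|\approx2^{j-u}\}$, so (F2), Lemma \ref{maximal} and (F1) estimate its sum over $j$.

The errors form $O(1+u)$ sums. Each is bounded by $\sum_jG_jH_j$ times the first maximal function of Lemma \ref{maximal} in the remaining variables. Here $H_j=\PM_j(\psi_{j-i}*f_k)$ for some $k\notin I$ and $-C\le i\le u+C$. If $p_k<\infty$, apply the Cauchy--Schwarz inequality and Lemma \ref{maximal}.

If $p_k=\infty$, we argue as in \cite[Lemma 2.3]{GP}. Let $\|f_k\|_\infty=1$, and let $G_Q,H_Q$ be the suprema of $G_j,H_j$ on $Q\in\DD_j$. Note that $H_j\approx H_Q$ on $Q$. Jensen's inequality and the Carleson measure estimate for $f_k$ give $\sum_{Q'\subset Q}H_{Q'}^2|Q'|\le A|Q|$ with $A\approx1+u$. Let $E_Q$ be the subset of $Q$ where $\sum_{Q'\subset Q}H_{Q'}^2\one_{Q'}\le2A$. Then $|E_Q|\ge|Q|/2$ and $\sum_QH_Q^2\one_{E_Q}\le2A$. By (F2),
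\[
\Big\|\sum_jG_jH_j\Big\|_{L^{p_I,q_0}}\lesssim\Big\|\sum_QG_QH_Q\one_{E_Q}\Big\|_{L^{p_I,q_0}}\lesssim A^{1/2}\|(G_j)\|_{L^{p_I,q_0}(\ell^2)}.\qedhere
\]
\end{proof}

We also need two linear estimates. All families in them are finite.

\begin{lemma}\label{lin1}
Let $1<r\le2$, $p<1$ and $s=n(1/p-1/r')$. Let $K_j$ be Banach-valued kernels on $\rn$ with spectrum in a fixed ball and integral zero. Suppose that $k_j=\br\cdot^s|K_j|$ satisfies $\|k_j\|_{L^{r',r}}\le1$, and put $K^j=2^{jn}K_j(2^j\cdot)$. Then $\|(K^j*f)\|_{L^{p,r}(\ell^2)}\lesssim\|f\|_{H^p}$.
\end{lemma}

\begin{proof}
By (F1) and dilation, we may assume that $f$ is an atom for the unit ball with many vanishing moments. Since $s>n/r$, we have $\int\br y^\epsilon|K_j|\lesssim1$ for some $\epsilon>0$. Cancellation then gives $\|K^j*f\|_2\lesssim\sum_i2^{-\epsilon|i-j|}\|\psi_i*f\|_2$. So the square function is bounded in $L^2$, which handles the region $|x|\le2$.

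For $|x|>2$ and $j>0$,
\[
|K^j*f(x)|\lesssim2^{j(n-s)}|x|^{-s}\int_{|y|\le1}k_j(2^j(x-y))\,dy .
\]
As $L^{n/s,\infty}\cdot L^{r',r}\subset L^{p,r}$, the right side has $L^{p,r}$ norm $\lesssim2^{-j(s-n/r)}$. For $j\le0$, the moments give $|\phi_{j+C}*f|\lesssim2^{jM}\br{2^j\cdot}^{-M}$. Therefore
\[
|K^j*f(x)|\lesssim2^{jM}\br{2^jx}^{-s}(k_j*\br\cdot^{s-M})(2^jx),
\]
which has norm $\lesssim2^{j(M-n/p)}$. Both bounds are summable in $j$.
\end{proof}

\begin{lemma}\label{lin2}
Let $2\le b<\infty$, $s>n/b$ and $1/p_0=1/2+s/n$. Let $\tau_j$ take values in a separable Hilbert space, be supported in a fixed ball, and satisfy $\tau_j(0)=0$ and $\|\tau_j\|_{L^b_s}\le1$. Then $f\mapsto(\tau_j(2^{-j}D)f)_j$ maps $H^{p_0}$ to $L^{p_0,2}(\ell^2)$, and $H^p$ to $L^p(\ell^2)$ for $p_0<p\le2$.
\end{lemma}

\begin{proof}
The $\tau_j$ are uniformly H\"older continuous, so Plancherel's theorem gives the case $p=2$. By real interpolation \cite{FRS}, only the estimate at $p_0$ remains. For $s>n/2$ it is Lemma \ref{lin1} with $r=2$. Assume $s\le n/2$.

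We have $\|\tau_j(2^{-u}\cdot)\wh{\psi_0}\|_{L^b_s}\lesssim2^{-\epsilon u}$ for $u\ge-C$. Indeed, $\tau_j-\phi_u*\tau_j$ contributes $O(2^{-u(s-n/b)})$ by scaling. By H\"older continuity, $(\phi_u*\tau_j)(2^{-u}\cdot)$ and its derivatives are $O(2^{-\epsilon u})$ on $|\xi|\le2$. Summing over $u$, we may assume that the $\tau_j$ are supported in a fixed annulus.

Write $\tau_j$ as an annular cutoff times a function on a large torus. Choose $s_0>n/2$ so close to $n/2$ that $1-\vartheta:=s/s_0>2/b$. We claim that, for Hilbert-valued functions on the torus,
\begin{equation}\label{embed}
L^b_s\subset[L^2_{s_0},L^\infty]_\vartheta .
\end{equation}
Define $a<1$ by $1/b'=(1-\vartheta)/2+\vartheta/a$. The operators $(I-\Delta)^{-s_0(1-z)/2}$ map $L^2_{-s_0}$ to $L^2$ when $\operatorname{Re}z=0$. When $\operatorname{Re}z=1$ they are of weak type $(1,1)$ with polynomially growing bounds, so they map $L^1$ to $L^a$. Analytic interpolation gives $[L^2_{-s_0},L^1]_\vartheta\subset L^{b'}_{-s}$. Since $L^2_{s_0}$ is reflexive, \eqref{embed} follows by duality \cite[Theorems 4.3.1 and 4.5.1]{BL}.

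Symbols in $L^2_{s_0}$ are covered by the case already proved. Symbols in $L^\infty$ give $L^2\to L^2(\ell^2)$, because of the annular cutoff. By \eqref{embed} and (F4), the lemma follows.
\end{proof}

\section{Proof of Proposition \ref{nec1}}\label{s3}

We apply Lemma \ref{transfer}. The choice $K=\delta_0$ gives $\ell^p\subset\ell^{p,q}$, so $q\ge p$.

Next let $K(y)=b(y_1)\delta_0(y_2,\dots,y_m)$. If every $f_k$ is the indicator of a very large cube, we get $|\wh b(0)|\lesssim\|\wh b\|_{L^r_{s_1}(\mathbb T^n)}$. This forces $s_1>n/r$. Now suppose $p_1>2$, take $f_2=\dots=f_m=\delta_0$, and multiply $b(y)$ and $f_1(-y)$ by the same random signs. Khintchine's inequality gives
\[
\Big|\sum_yb(y)f_1(-y)\Big|\lesssim\|\br\cdot^{s_1}b\|_{\ell^2}\|f_1\|_{\ell^{p_1}} .
\]
Thus $\br\cdot^{-s_1}\in\ell^a$, where $1/a=1/2-1/p_1$. By symmetry, \eqref{basic} holds.

Assume that $P\ne\emptyset$ and $\Theta\ge1/\rho'$, and let $L$ be large. Put $f_k=\delta_0$ for $k\in D$, and $f_k=\br x^{-n/p_k}\one_{|x|\le2^{L+1}}$ for $k\notin D$. The latter have norms $\approx L^{1/p_k}$. We will find $K$ such that, possibly after changing signs in the $f_k$,
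\begin{equation}\label{lower}
[K]\lesssim L^{1/\rho},\qquad|U_K\vec f(x)|\gtrsim\br x^{-n/p+n(\Theta-1/\rho')}\quad\text{for }|x|\le2^L .
\end{equation}
Letting $L\to\infty$ first gives $\Theta=1/\rho'$. The $\ell^{p,q}$ norm of the output is then $\gtrsim L^{1/q}$, which gives \eqref{qnec}. In both constructions $K$ is supported where all $y_k$, $k\in D$, have a common value $x$.

Suppose $r<2$. Let $b(x)=\sum_{l=1}^L2^{-ln/r'}\zeta(2^{-l}x)$, where $\zeta\ge0$ is a bump equal to $1$ on the unit ball. Then $b\gtrsim\br x^{-n/r'}$ for $|x|\le2^L$, and $|\wh b(\xi)|\lesssim(2^{-L}+|\xi|)^{-n/r}$ on $[-1/2,1/2]^n$. The kernel $K=b(x)\br x^{-s_D}\prod_{k\notin D}\delta_0(y_k)$ satisfies \eqref{lower}. Condition (b) follows from \eqref{basic}.

Suppose $r\ge2$. Let $W_k(x)^2=\sum_{|z|\le|x|}\br z^{-2s_k}$, and let $\varepsilon_0$ and $\varepsilon_k$, $k\notin D$, be independent families of random signs on $\zn$. For $|x|\le2^L$ and $|y_k|\le|x|$ put
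\[
K(y)=\varepsilon_0(x)\br x^{-n/2-s_D}\prod_{k\notin D}\frac{\varepsilon_k(x-y_k)\br{y_k}^{-2s_k}}{W_k(x)},
\]
and replace $f_k$ by $\varepsilon_kf_k$ for $k\notin D$. By the iterated Khintchine inequality, $[K]\lesssim L^{1/2}$ for some choice of signs. Moreover
\[
|U_K\vec f(x)|\gtrsim\br x^{-n/2-s_D}\prod_{k\notin D}\br x^{-n/p_k}W_k(x).
\]
Since $W_k(x)\gtrsim\br x^{n(\theta_k)_+}$ for $k\notin D$, we obtain \eqref{lower}.

If (b) fails for $k$, then $s_k=n/2$ and $p_k\ge2$. So $k\notin D$ and $W_k(x)^2\approx\log(2+|x|)$. Restrict $K$ to $2^{L-1}\le|x|\le2^L$, and use the constant amplitudes $2^{-Ln/p_i}$ for all $f_i$, $i\notin D$. For suitable signs, $[K]$ and the input norms are bounded, whereas $\|U_K\vec f\|_{\ell^{p,\infty}}\gtrsim L^{1/2}$. This is a contradiction. \qed

\section{Proof of Proposition \ref{nec2}}

Write $|\xi|_{\mathbb T}$ for the distance from $\xi$ to the integer lattice. The number $\sqrt2$ is badly approximable. Hence, as $u$ runs over the lattice points of a cube of side $R\ge1$, the points $\sqrt2u$ are $c/R$-separated and $C/R$-dense in the torus. For $d\ge1$ and $w\in C_c^\infty((\rn)^d)$, this yields
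\begin{equation}\label{gauss}
\Big|\sum_{y_1+\dots+y_d=z}w(y/R)\,\ee(-|y|^2/\sqrt2-y\cdot\xi)\Big|\lesssim R^{(d-1)n/2}
\end{equation}
uniformly in $z$ and $\xi$. To see this, eliminate $y_d$. The phase then has Hessian $\sqrt2A$, with $A$ a nonsingular integer matrix. By Weyl differencing and Poisson summation, the square of the left side is at most
\[
CR^{(d-1)n}\sum_{|h|\lesssim R}(1+R|\sqrt2Ah|_{\mathbb T})^{-M}.
\]
The last sum is bounded, by separation.

Below, all functions are restricted to a cube $Q$ much larger than the support of $K$. We take $f_k=1$ for $k\notin J$, and $f_k(x)=\ee(|x|^2/\sqrt2)$ for $k\in S:=J\setminus P$. The kernels are supported where $y_k=0$ for $k\notin J$. Let $d=|S|$.

\subsection{Necessity of (a)}
Suppose $P=\emptyset$. Then $\theta_k<1/2$ for $k\in J$, so $d\ge2$. Also $s_J\le(d-1)n/2$. Let $w\ge0$ be a bump supported where all $|y_k|\approx1$, $k\in J$, and positive at some point with $\sum_Jy_k=0$. On the set $\sum_Jy_k=0$ put
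\[
K(y)=\sum_{l=1}^L2^{-l(d-1)n}w(2^{-l}y)\,\ee(-|y|^2/\sqrt2).
\]
By \eqref{gauss} and the Littlewood--Paley inequality, $[K]\lesssim L^{1/2}$. In $U_K\vec f$ all phases depending on $y$ cancel, so $|U_K\vec f|\gtrsim L$ on half of $Q$. For large $L$ this contradicts Lemma \ref{transfer}.

\subsection{Necessity of (c)}
Now $\Theta=1/2$ by Proposition \ref{nec1}. Let $P=\{1\}$ and $d\ge1$. Take a large integer $B$, and put $L=B^n$ and $R_l=B^l$. Let $w\ge0$ be a nonzero annular bump on $\rn$. Let $\zeta\in C_c^\infty$ satisfy $\wh\zeta\ge0$, and $\wh\zeta\ge1$ on the unit ball. Define $K=\sum_{l=1}^LK_l$ by
\[
K_l(y)=\frac{w(y_1/R_{l+1})}{R_{l+1}^{\,n+s_1}R_l^{\,s_S+(d-1)n/2}}\prod_{k\in S}\zeta(y_k/R_l)\,\ee\big(\sqrt2\,y_1\cdot y_k-|y_k|^2/\sqrt2\big).
\]

We claim that $[K]\lesssim1$. In the polynomial defining $[K_l]$, apply Poisson summation in $y_1$ and \eqref{gauss} with $z=\sum_Sy_k$. The weights $\br{y_k}^{s_k}$, $k\in S$, cost a factor $R_l^{s_S}$ by Bernstein's inequality. So the polynomial is bounded by a multiple of
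\[
h_l(\xi_1)=\sum_{|z|\lesssim R_l}\big(1+R_{l+1}|\xi_1-\sqrt2z|_{\mathbb T}\big)^{-n-1}.
\]
By separation, $h_l\lesssim1$, and the mean of $h_l$ over any cube of side $1/R_l$ is $\lesssim1/L$. Also, $h_l$ is comparable to a constant on each cube of side $1/R_{l+1}$. Integrating the finest scale first, we get $\int\prod_{l\in A}h_l\lesssim_{|A|}L^{-|A|}$ for every set $A$ of indices. Thus every moment of $\sum_lh_l$ is bounded independently of $B$. The Littlewood--Paley inequality in $\xi_1$ proves the claim.

Let $Z_l=\{u\in\zn:|\sqrt2u|_{\mathbb T}\le1/R_l\}$ and $f_1=\sum_{l=1}^LR_l^{n/p_1}\one_{Z_l}$. Since $Z_l$ has density $\lesssim R_l^{-n}$, we have $\|f_1\|_{p_1}\lesssim(L|Q|)^{1/p_1}$. Let $x$ lie well inside $Q$. After removing the factor $\ee(d|x|^2/\sqrt2)$ from $U_{K_l}\vec f(x)$, the sum over each $y_k$, $k\in S$, becomes
\[
R_l^n\sum_{\nu\in\zn}\wh\zeta\big(R_l(\sqrt2(x-y_1)+\nu)\big)\ge R_l^n\one_{Z_l}(x-y_1).
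\]
Every ball of radius $cR_{l+1}$ contains $\gtrsim B^n$ points of $Z_l$. Therefore
\[
|U_K\vec f(x)|\gtrsim\sum_{l=1}^L\frac{B^nR_l^{\,dn+n/p_1}}{R_{l+1}^{\,n+s_1}R_l^{\,s_S+(d-1)n/2}}=\sum_{l=1}^LB^{-s_1}R_l^{\,n(\Theta-1/2)}=B^{n-s_1}.
\]
Lemma \ref{transfer} gives $B^{n-s_1}\lesssim B^{n/p_1}$. Letting $B\to\infty$ proves (c). \qed

\section{Proof of Proposition \ref{suf1}}\label{s5}

First let $J=\{1\}$, so that $1/p_1=s_1/n+1/r'>1$. Write $\xi=(\xi_1,\xi')$. Since $s_1>n/r$, the functions $\wh\phi(\xi_1)\sigma_j(0,\xi')$ form an admissible family that is bounded in $L^r_{(s,s_2,\dots,s_m)}$ for every $s$. By Theorem A with $s$ large, their operator maps into $L^p\subset L^{p,q_*}$. Subtracting them, we may assume that $\sigma_j(0,\cdot)=0$.

We use Lemma \ref{para} with $I=\{1\}$, $u=0$ and $q_0=r$. If $r=2$, take $t=2$. Otherwise take $1<t<r$ with $s_k>n/t$ for all $k$. By Lemma \ref{lin1}, it suffices to bound
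\[
k_j(y_1)=\Big\|\prod_{i=1}^m\br{y_i}^{s_i}\sigma_j^\vee(y_1,y')\Big\|_{L^{t'}(dy')}
\]
in $L^{r',r}$. For $r=2$ this is Plancherel's theorem.

For $r<2$, write $\sigma_j=\Xi\prod_i(I-\Delta_i)^{-s_i/2}h$, with $\Xi$ a fixed cutoff and $\|h\|_r\lesssim1$. Let $t\le a\le2$. Since $\sigma_j^\vee$ is reproduced by convolution in $y'$ with a Schwartz function, Young's inequality bounds the $L^{t'}(dy')$ norm above by the $L^{a'}(dy')$ norm. By the Hausdorff--Young inequality and (F3), the sublinear map $h\mapsto k_j$ is therefore bounded from $L^a$ to $L^{a'}$. Real interpolation shows that it maps $L^r$ to $L^{r',r}$.

For general $J$ and $i\in J$, define $1/p_k^{(i)}=s_k/n+\delta_{ik}/r'$ for $k\in J$, and keep the other exponents. For these exponents only $\theta_i$ is positive, while $p$ and $q_*$ are unchanged. So the case just proved applies to them. Since $1/p_k=\sum_{i\in J}r'\theta_i/p_k^{(i)}$ and $\sum_{i\in J}r'\theta_i=1$, repeated use of (F4) finishes the proof. \qed

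\section{Proof of Proposition \ref{suf2}}

Let $\mathcal W^r_\sss$ be the mixed-norm Sobolev space with exponent $2$ in the variables $\xi_k$, $k\notin J$, which are integrated first, and exponent $r$ in the others. We prove a statement that will also be needed in Section \ref{s7}.

\begin{lemma}\label{mixed}
Let $r>2$, and assume \eqref{basic} and \textup{(b)}. For admissible families bounded in $\mathcal W^r_\sss$, the operator $T$ maps $\prod_kH^{p_k}$ to $L^{p,q}$ in each of these cases:
\begin{itemize}
\item[(i)] $\Theta=1/2$, $P=J$ and $q=q_*$;
\item[(ii)] $\Theta<1/2$ and $q=\infty$;
\item[(iii)] $\Theta<1/2$, no $\theta_k$ vanishes, and $q=p$.
\end{itemize}
\end{lemma}

With (F3), this implies the proposition. Indeed, when $\Theta<1/2$ we may first decrease slightly those $s_k$ with $\theta_k=0$, after which (b) holds and (iii) applies.

\begin{proof}
Let $\eta=0$ in case (i), and let $\eta>0$ be small otherwise. Put $\lambda_k=2(\theta_k+\eta)$ for $k\in J$, and $\lambda_0=1-\sum_J\lambda_k\ge0$. For $k\in J$ write
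\[
1/p_k=\lambda_ka_k+(1-\lambda_k)a_k'
\]
as follows. If $p_k\ge2$, take $a_k=1/2$. Then $0<a_k'\le1/2$, because $\theta_k<1/p_k$ by \eqref{basic}. If $p_k<2$, take $a_k'$ slightly larger than $1/2$, so that $a_k>1/2$. Choose $1/b_k$ slightly smaller than $\min(1/2,a_k-1/2+\eta)$.

For $i\in J\cup\{0\}$, define the $i$th set of indices by
\[
\Big(\frac1{p_k^{(i)}},\frac{s_k^{(i)}}n,\frac1{r_k^{(i)}}\Big)=
\begin{cases}
(a_k,\ a_k-\frac12+\eta,\ \frac1{b_k}),&k=i,\\
(a_k',\ \max(a_k',\frac12)+\eta,\ \frac12),&k\in J\setminus\{i\},\\
(\frac1{p_k},\ \frac{s_k}n,\ \frac12),&k\notin J.
\end{cases}
\]
The average of these triples with weights $\lambda_i$ is $(1/p_k,s_k/n,1/r_k)$, for certain $r_k$. For $k\in J$, the number $1/r_k=(1-\lambda_k)/2+\lambda_k/b_k$ can be made arbitrarily close to $\min(1/2,s_k/n)$. So we may assume $r_k<r$. By (F3) and (F4), it suffices to treat each set of indices, with second Lorentz exponent $q_*$, $\infty$ or $p^{(i)}$ in the three cases.

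For $i=0$, use Theorem A with $r=2$. Let $i\in J$. By Minkowski's inequality, $\sigma_j$ is bounded in the Sobolev space of exponent $b_i$ and order $s_i^{(i)}>n/b_i$ in $\xi_i$, with values in the $L^2$ Sobolev space of the other variables. As in Section \ref{s5}, Theorem A lets us assume that $\sigma_j$ vanishes at $\xi_i=0$. Now apply Lemma \ref{lin2}, and then Lemma \ref{para} with $I=\{i\}$, $t=2$ and $u=0$. We take $q_0=2$ if $\eta=0$, and $q_0=p_i^{(i)}$ if $\eta>0$. This gives the required targets.
\end{proof}

\section{Proof of Proposition \ref{suf3}}\label{s7}

Let $J=\{1,\dots,d\}$ and $S=J\setminus P$. We regard symbols as functions of $(\xi_1,\dots,\xi_d)$ with values in $\HH$, the $L^2$ Sobolev space of orders $(s_k)_{k>d}$. A \emph{rectangle of type} $\vl=(l_1,\dots,l_d)$, $l_k\ge0$, is a product $R=I_1\times\dots\times I_d$ with $I_k\in\DD_{l_k}$. An \emph{expansion} is a finite sum
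\[
\sum_R2^{-\vl\cdot\sss}c_Ra_R,\qquad \operatorname{supp}a_R\subset3R,\qquad|\partial^\gamma a_R|\le C_\gamma\prod_{k\le d}2^{l_k|\gamma_k|},
\]
over rectangles in a fixed bounded set, where $\vl$ is the type of $R$ and $c_R\ge0$. Its \emph{$r$-size} is $\|(\sum_Rc_R^2\one_R)^{1/2}\|_r$. The main estimate is the following.

\begin{lemma}\label{key}
Assume the hypotheses of Proposition \ref{suf3}. Let $\tau_j$ be finitely many expansions of $r$-size at most $1$. Suppose that $|f_{k,j}|\le\varphi_{k,j}$, where $\varphi_{k,j}$ is constant on each cube of $\DD_j$. Then the functions $U_j=|T_{\tau_j(2^{-j}\cdot)}(f_{1,j},\dots,f_{d,j})|$ satisfy
\[
\|(U_j)\|_{L^{p_J,\infty}(\ell^2)}\lesssim\prod_{k\le d}\|(\varphi_{k,j})_j\|_{L^{p_k}(\ell^2)} .
\]
\end{lemma}

\subsection{Reduction to Lemma \ref{key}}
Let $\Delta_\vl$ be the inhomogeneous product Littlewood--Paley operators in $\xi_1,\dots,\xi_d$. Write $\sigma_j=\Xi\sum_\vl\Delta_\vl\sigma_j$, where $\Xi$ is an annular cutoff in all $m$ variables. By a limiting argument we may truncate the sum. Split each term by a smooth partition of unity adapted to the rectangles of type $\vl$. Let $c_R$ be the infimum on $R$ of the strong maximal function of $2^{\vl\cdot\sss}|\Delta_\vl\sigma_j|$. The reproducing formula gives the derivative bounds required of an expansion. The product Littlewood--Paley and Fefferman--Stein inequalities show that its $r$-size is $\lesssim1$.

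Fix $\wt r\in(2,r)$ close to $r$, and put $2\delta=n(1/\wt r-1/r)$. Let $C$ be a large constant. Call $R$ \emph{$k$-exceptional} if its center satisfies $|\xi_k|\le C2^{-l_k}$, or if $l_k=\min\vl$ and its center satisfies $|\xi_1+\dots+\xi_d|\le C2^{-l_k}$. Assign each exceptional rectangle to one such $k$.

The $k$-exceptional rectangles of type $\vl$ have total measure $\lesssim2^{-nl_k}$. So their $\wt r$-size is $\lesssim2^{-2\delta l_k}$. Put $\wt s_k=s_k+\delta$ and $\wt s_i=s_i-\delta/d$ for $i\in J\setminus\{k\}$, and keep the other orders. By the derivative bounds and the triangle inequality in $\vl$, the $k$-exceptional parts of the $\sigma_j$ are bounded in $\mathcal W^{\wt r}_{\wt s}$. For small $\delta$ the new indices satisfy \eqref{basic}, have the same $J$, and have $\Theta<1/2$. Lemma \ref{mixed}(ii) handles these parts.

For every other rectangle there are integers $u_0,\dots,u_d\ge0$ such that $|\xi_1+\dots+\xi_d|\approx2^{-u_0}$ and $|\xi_k|\approx2^{-u_k}$ on $3R$. The rectangles with a given $\vec u$ lie in a set of measure $\lesssim2^{-n\max\vec u}$. So their $\wt r$-size is $\lesssim2^{-2\delta\max\vec u}$. In the corresponding part of $T_j$ we may replace $f_k$, $k\le d$, by
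\[
f_{k,j}=\sum_{|i-j+u_k|\le C}\psi_i*f_k.
\]
Let $\varphi_{k,j}$ equal $\sup_Q|f_{k,j}|$ on each $Q\in\DD_j$. By (F2), $\|(\varphi_{k,j})_j\|_{L^{p_k}(\ell^2)}\lesssim\|f_k\|_{H^{p_k}}$. Apply Lemma \ref{key} with $\wt r$ in place of $r$. Then apply Lemma \ref{para} with $I=J$, $t=2$ and $u=u_0$, which is allowed by (b). This bounds the weak type norm of the part by a multiple of $(1+u_0)^C2^{-2\delta\max\vec u}$. Summing over $\vec u$ proves the proposition.

\subsection{Proof of Lemma \ref{key}}
We need three lemmas, whose proofs are in Section \ref{s8}. Let $\omega_l(y)=2^{-ln}\br{2^{-l}y}^{-M}$.

\begin{lemma}\label{stop}
Let $r>2$ and $\delta>0$. There are countably many tuples $\pi(\iota)\in(0,C]^d$, with $\sum_\iota\prod_k\pi_k(\iota)^\delta<\infty$, that have the following property. The rectangles of any expansion of $r$-size at most $1$ can be partitioned into families $\mathcal R_\iota$ such that, with $\pi=\pi(\iota)$ and $\mu=(\pi_1\cdots\pi_d)^{1-2/r}$,
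\[
\sum_{R\in\mathcal R_\iota}c_R^2|R|\le\mu,\qquad
\sum_{R\in\mathcal R_\iota}c_R^2\frac{|R|}{|I_k|}\one_{3I_k}\lesssim\frac\mu{\pi_k}\quad(1\le k\le d).
\]
\end{lemma}

\begin{lemma}\label{sparse}
Let $\tau$ be a Hilbert-valued function on $\rn$ with $2^{-2l|\gamma|}|\partial^\gamma\tau|^2\le\Gamma\lesssim1$ for $|\gamma|\le M$. If $f\in L^2$ vanishes outside a set $Z$, there is $g\ge0$ with $\|g\|_1\lesssim\|f\|_2^2$ and
\[
|\tau(D)f|^2\le\min\big(1,\,2^{ln}\|\Gamma\|_1\,\omega_l*\one_Z\big)\,g .
\]
\end{lemma}

\begin{lemma}\label{carleson}
If $h_l\ge0$ and $\MM(\sum_lh_l)\lesssim1$ on a set $E$, then $\int_E(\sum_l\omega_l*h_l)^\nu\lesssim_\nu\|\sum_lh_l\|_1$ for every positive integer $\nu$.
\end{lemma}

\noindent{\bf Step 1: normalization.} Put $t_k=\min(p_k,2)$. Let $1\le|E|<\infty$ and $A_k\ge1$, and suppose that
\begin{equation}\label{normal}
\MM(\varphi_{k,j}^{t_k})\le1\ \text{ on }E,\qquad\sum_j\int\varphi_{k,j}^{t_k}\le A_k .
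\end{equation}
We will show that, for every $\eta>0$,
\begin{equation}\label{restricted}
\int_E\|(U_j)\|_{\ell^2}\lesssim_\eta|E|^{1/2}\prod_kA_k^{\theta_k+\eta}.
\end{equation}

Let us first deduce the lemma. Put $F_k=\|(\varphi_{k,j})_j\|_{\ell^2}$. By homogeneity and dyadic dilation, it suffices to prove $|\{\|(U_j)\|_{\ell^2}>1\}|\lesssim1$ when all $\|F_k\|_{p_k}=1$. The set $\Omega=\bigcup_k\{\MM(F_k^{p_k})>1\}$ has measure $\lesssim1$. So it suffices to bound the left side of \eqref{restricted} by $C|E|^{1/2}$ for $E\subset\Omega^c$ with $1\le|E|<\infty$.

Split $\{\varphi_{k,j}>0\}$ into sets $B^i_{k,j}$, $i\ge0$, as follows. For $k\in P$ put $F_{k,j}=(\sum_{j'\le j}\varphi_{k,j'}^2)^{1/2}$, and let $B^i_{k,j}$ be the set where $2^{-i-1}<\varphi_{k,j}/F_{k,j}\le2^{-i}$. For $k\in S$ use $\min(\varphi_{k,j},1)$ in place of this quotient. These sets are unions of cubes of $\DD_j$.

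The majorants $2^i\varphi_{k,j}\one_{B^i_{k,j}}$ are at most $F_k$ or at most $1$, so they satisfy the first condition in \eqref{normal}. They satisfy the second with $A_k\approx2^{i\max(2,p_k)}$. For $k\in P$ this follows from $\sum_j\varphi_{k,j}^2F_{k,j}^{p_k-2}\lesssim F_k^{p_k}$, and for $k\in S$ from $\sum_j\varphi_{k,j}^{p_k}\le F_k^{p_k}$. Since $d\ge2$ and \eqref{basic} holds, $\theta_k\max(2,p_k)<1$. Hence $\sum_i2^{-i}A_k^{\theta_k+\eta}$ converges for small $\eta$, and the lemma follows by multilinearity.

From now on assume \eqref{normal}, and let $\epsilon>0$ be small. We claim that on $E$
\begin{equation}\label{claim}
U_j\le\sum_{\mathfrak c}C_{\mathfrak c}\,(1+w_j)^d\prod_kg_{k,j}^{\theta_k'} ,
\end{equation}
where $\mathfrak c$ runs over a countable set and $\sum C_{\mathfrak c}\lesssim1$. The exponents depend on $\mathfrak c$ and satisfy $\sum_k\theta_k'=1/2$ and $|\theta_k'-\theta_k|\le d\epsilon$. Neither they nor the $C_{\mathfrak c}$ depend on $j$. The nonnegative functions depend on $\mathfrak c$ and satisfy, uniformly,
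\begin{equation}\label{claim2}
\int g_{k,j}\lesssim\int\varphi_{k,j}^{t_k},\qquad\int_Ew_j^\nu\lesssim_\nu\sum_{k\in P}\int\varphi_{k,j}^{t_k}\quad(\nu=1,2,\dots).
\end{equation}

This implies \eqref{restricted}. Indeed, by H\"older's inequality the $L^2(\ell^2)$ norm of $(\prod_kg_{k,j}^{\theta_k'})_j$ is $\lesssim\prod A_k^{\theta_k'}$. For $\nu\ge2d$, the $L^2(E)$ norm of $\sup_j(1+w_j)^d$ is $\lesssim|E|^{1/2}\prod A_k^{d/\nu}$. The claim is invariant under dilation, so we take $j=0$ and drop this index.

\medskip
\noindent{\bf Step 2: a pointwise bound.} Apply Lemma \ref{stop} with a small $\delta$ depending only on the indices, and fix a family $\mathcal R_\iota$. With sums over its rectangles of type $\vl$, put
\[
\tau_\vl=\mu^{-1/2}\sum c_Ra_R,\quad\alpha_\vl=\frac1\mu\sum c_R^2|R|,\quad\Gamma_{k,\vl}=\frac{\pi_k}\mu\sum c_R^2\frac{|R|}{|I_k|}\one_{3I_k}.
\]
Then $\sum_\vl\alpha_\vl\le1$, $\sum_\vl\Gamma_{k,\vl}\lesssim1$ and $\|\Gamma_{k,\vl}\|_1\lesssim\pi_k\alpha_\vl$. We discard the types with $\alpha_\vl=0$. Let $N_k=2^{nl_k}$.

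Regard $\pi_k^{1/2}\tau_\vl$ as a function of $\xi_k$. We norm its values $\tau$ by the Hilbert norm $\|\prod_{i\ne k}\br{2^{-l_i}y_i}^{M/2}\tau^\vee\|_{L^2(\HH)}$. By Plancherel's theorem and the bounded overlap of the sets $3R$, this function satisfies the hypothesis of Lemma \ref{sparse} with $l=l_k$ and $\Gamma=C\Gamma_{k,\vl}$. Let $G_k$ be the pointwise norm of this multiplier applied to $f_k$, and put $V_k=(\omega_{l_k}*|f_k|^2)^{1/2}$. For every $k$, the Cauchy--Schwarz inequality gives
\[
|T_{\tau_\vl}\vec f|\le\pi_k^{-1/2}G_k\prod_{i\ne k}N_i^{1/2}V_i .
\]
Take the geometric mean of these $d$ bounds with weights $2\theta_k'$, and recall that $s_k/n=1/t_k-\theta_k$. The contribution of $\vl$ to $U$ is then at most
\begin{equation}\label{mean}
\prod_k\pi_k^{1/2-1/r-\theta_k'}N_k^{\theta_k-\theta_k'}\Lambda_k,\qquad\Lambda_k=N_k^{1/2-1/t_k}G_k^{2\theta_k'}V_k^{1-2\theta_k'} .
\end{equation}

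Let $k\in S$. Then $V_k\lesssim1$ on $E$, so $\Lambda_k\lesssim g_k^{\theta_k'}$ there, with $g_k=G_k^2$. By Plancherel's theorem, $\sum_\vl\int g_k\lesssim\int\varphi_k^2$. The exponent of $\pi_k$ in \eqref{mean} is $s_k/n-1/r+O(\epsilon)>\delta$.

Let $k\in P$. Split $f_k$ over the sets $Z_{k,v}=\{2^v\le\varphi_k^{p_k}<2^{v+1}\}$, $v\in\zz$, and apply \eqref{mean} to the pieces. A \emph{term} is now specified by $\vl$ and $(v_k)_{k\in P}$. Write
\[
\kappa_k=\frac1{p_k}-\frac12,\qquad h_k=nl_k-v_k,\qquad\beta_k=\omega_{l_k}*(\varphi_k^{p_k}\one_{Z_{k,v_k}}).
\]
On $Z_{k,v_k}$ we have $|f_k|^2\lesssim2^{2v_k\kappa_k}\varphi_k^{p_k}$. Also $N_k\,\omega_{l_k}*\one_{Z_{k,v_k}}\approx2^{h_k}\beta_k$. Lemma \ref{sparse} therefore gives, for $0\le\lambda\le\theta_k'$,
\begin{equation}\label{Pfactor}
\Lambda_k\lesssim2^{-h_k\kappa_k}\big(\pi_k\alpha_\vl\,2^{h_k}\beta_k\big)^{\lambda}\beta_k^{1/2-\theta_k'}g_k^{\theta_k'},\qquad\int g_k\lesssim\int_{Z_{k,v_k}}\varphi_k^{p_k}.
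\end{equation}
The set $Z_{k,v_k}$ is a union of unit cubes. So \eqref{normal} implies $\br{x-y}^n\gtrsim2^{v_k}$ for $x\in E$ and $y\in Z_{k,v_k}$. Summing over dyadic shells, we obtain
\begin{equation}\label{beta}
\beta_k\lesssim\min\big(1,2^{h_k(M-n)/n}\big)\quad\text{on }E .
\end{equation}
Finally, the total exponent of $\pi_k$ is $1/2-1/r-\theta_k'+\lambda$. It exceeds $\delta$ when $\lambda$ is close to $\min(\kappa_k,\theta_k)$, because $s_k/n>1/r$ and $r>2$. This will hold in both cases below. Each term then carries the factor $\prod\pi_k^\delta$, which is summable in $\iota$ and which we omit.

We will sort the terms into classes. Within a class, each $\vl$ will occur at most once, and each value of each $v_k$ a bounded number of times. For such a class, the functions $\sum g_k$ and $w=\sum_{k\in P}\sum\beta_k$, summed over the class, satisfy \eqref{claim2}. For $w$ this is Lemma \ref{carleson}.

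\medskip
\noindent{\bf Step 3: the case $|P|\ge2$.} A class consists of the terms with given $(h_k)_{k\in P}$ and given differences $l_k-l_1$. Obtain $\theta'$ from $\theta$ by adding $\epsilon$ at an index where $l_k$ is largest and subtracting $\epsilon$ at another where it is smallest. In \eqref{Pfactor}, take $\lambda>0$ slightly below $\min(\kappa_k,\theta_k)$. For $M$ large, \eqref{beta} gives $2^{-h_k(\kappa_k-\lambda)}\beta_k^\lambda\lesssim2^{-\epsilon|h_k|}$. So each term is bounded on $E$ by a multiple of
\[
2^{-\epsilon(\max\vl-\min\vl)}\prod_{k\in P}2^{-\epsilon|h_k|}\beta_k^{1/2-\theta_k'}\prod_{k\le d}g_k^{\theta_k'} .
\]
Since $|P|\ge2$, the exponents of the $\beta_k$ and $g_k$ add up to at least $1$. H\"older's inequality within each class proves \eqref{claim}.

\medskip
\noindent{\bf Step 4: the case $P=\{1\}$.} We drop the subscripts from $\alpha_\vl,\beta_1,\kappa_1,h_1,v_1$. Condition (c) says that $\kappa\ge\theta_1/2$. Let $\lambda_0=\min(\kappa,\theta_1-\delta')$, with $\delta'>0$ small and fixed. Either $\lambda_0=\kappa$, or $\theta_1/2<\lambda_0<\kappa$. In both cases \eqref{beta}, with $M$ large, gives
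\begin{equation}\label{drop}
2^{-h(\kappa-\lambda_0)}(\alpha\beta)^{\lambda_0-\theta_1/2}\lesssim1\quad\text{on }E.
\end{equation}

Let $\epsilon_1,\dots,\epsilon_d\in\{\epsilon,-\epsilon\}$. Take $\theta_k'=\theta_k+\epsilon_k$ for $k\ge2$, $\theta_1'=\theta_1-\sum_{k\ge2}\epsilon_k$, and $\lambda=\lambda_0+\epsilon_1$. Put
\[
Y_1=\alpha^22^h,\qquad Y_k=\alpha N_1/N_k\quad(k\ge2),\qquad a=\frac{\theta_1}2-\sum_{k=1}^d\epsilon_k\in\Big(0,\frac12\Big).
\]
By \eqref{mean}, \eqref{Pfactor} and \eqref{drop}, the term $(\vl,v)$ is bounded on $E$ by a multiple of
\begin{equation}\label{last}
\Big(\prod_kY_k^{\epsilon_k}\Big)\,\alpha^a\beta^{1/2-a}\prod_kg_k^{\theta_k'} .
\end{equation}
The exponents of $\alpha$, $\beta$ and the $g_k$ add up to exactly $1$.

Fix $z\in\zz^d$, and consider the terms with $2^{z_k}\le Y_k<2^{z_k+1}$ for all $k$. Choose the signs so that $\prod Y_k^{\epsilon_k}\lesssim2^{-\epsilon|z|}$. Among these terms, $\vl$ determines $v$. Also, $v$ and $l_1$ determine the size
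\[
\alpha\approx2^{(z_1+v-nl_1)/2},
\]
and hence determine $\vl$ up to a bounded number of choices.

For each $v$ that occurs, pick a term with this $v$ and least $l_1$. Denote its values of $l_1$ and $\alpha$ by $l(v)$ and $\alpha(v)$. Different $v$ have different $\vl$, so $\sum_v\alpha(v)\le1$. For $i\ge0$, let the class $(z,i)$ consist of the terms with $l_1=l(v)+i$. It has the multiplicities required in Step 2, and over this class
\[
\sum\alpha\lesssim2^{-in/2}\sum_v\alpha(v)\le2^{-in/2}.
\]
By \eqref{last} and H\"older's inequality, the sum over the class is bounded by a multiple of
\[
2^{-\epsilon|z|}\,2^{-ina/2}\,w^{1/2-a}\prod_k\Big(\sum g_k\Big)^{\theta_k'}.
\]
The constants are summable in $z$ and $i$. This proves \eqref{claim}, and with it Lemma \ref{key}. \qed

\section{Proofs of the key lemmas}\label{s8}

\subsection{Proof of Lemma \ref{stop}}
Consider a subfamily of the rectangles with $|\bigcup I_k|\le\pi_k$ for each $k$. At the start this is the whole family, with $\pi_k=C$. H\"older's inequality gives $\sum c_R^2|R|\le\mu$. Put $\gamma_k(R)=c_R^2|R|/|I_k|$, and let $B$ be a large constant. Call $R$ \emph{$k$-bad} if
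\[
\sum_{R':\ |I_k'|\ge|I_k|,\ 3I_k'\cap3I_k\ne\emptyset}\gamma_k(R')>\frac{B\mu}{\pi_k},
\]
where $R'$ runs over the subfamily.

The rectangles that are bad for no $k$ satisfy both conclusions of the lemma. For the second, given a point $\xi_k$, use the definition for such a rectangle with $\xi_k\in3I_k$ and $I_k$ smallest.

If $R$ is $k$-bad, then $I_k$ lies in the set where $\sum_{R'}\gamma_k(R')\one_{7I_k'}>B\mu/\pi_k$. This set has measure at most $7^n\pi_k/B$. So the bad rectangles split into $d$ subfamilies, and for the $k$th we may replace $\pi_k$ by $7^n\pi_k/B$. Repeat the procedure on each of them. Every rectangle is eventually selected, since $|I_k|\le\pi_k$ at each stage.

The labels $\iota$ are the finite words in $\{1,\dots,d\}$, and $\pi(\iota)$ depends only on the word. Finally, $\sum_\iota\prod_k\pi_k(\iota)^\delta\lesssim\sum_{i\ge0}d^i(7^n/B)^{i\delta}$, which is finite for large $B$. \qed

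\subsection{Proof of Lemma \ref{sparse}}
For $Q\in\DD_{-l}$, put $H_Q(x)=\br{2^{-l}(x-x_Q)}^{M/2}|\tau(D)(f\one_Q)(x)|$. Leibniz's rule and Plancherel's theorem give
\[
\|H_Q\|_2^2\lesssim\min\big(\|f\one_Q\|_2^2,\ \|\Gamma\|_1\|f\one_Q\|_1^2\big)\le b_Q\|f\one_Q\|_2^2,
\]
where $b_Q=\min(1,\|\Gamma\|_1|Z\cap Q|)$. By the Cauchy--Schwarz inequality,
\[
|\tau(D)f(x)|^2\le\Big(\sum_Qb_Q\br{2^{-l}(x-x_Q)}^{-M}\Big)\sum_{Q:\,b_Q>0}\frac{H_Q(x)^2}{b_Q}.
\]
The first factor is $\lesssim\min(1,2^{ln}\|\Gamma\|_1\,\omega_l*\one_Z(x))$. The second has integral $\lesssim\|f\|_2^2$. \qed

\subsection{Proof of Lemma \ref{carleson}}
For $Q\in\DD_{-l}$ meeting $E$, let $b_Q=\sup_Q\omega_l*h_l$, which is comparable to the mean over $Q$. Put $b_Q=0$ for the other cubes. Suppose that $Q_0\in\DD_{-l_0}$ contains a point $x_0\in E$. For $l\le l_0$ we have $\omega_l*\one_{Q_0}\lesssim|Q_0|\,\omega_{l_0}(\cdot-x_0)$. Hence
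\[
\sum_{Q\subset Q_0}b_Q|Q|\lesssim|Q_0|\,\MM\Big(\sum_lh_l\Big)(x_0)\lesssim|Q_0| .
\]
Expanding the power and using this bound $\nu-1$ times, we get
\[
\int\Big(\sum_Qb_Q\one_Q\Big)^\nu\le\nu!\sum_{Q_1\supset\dots\supset Q_\nu}b_{Q_1}\cdots b_{Q_\nu}|Q_\nu|\lesssim_\nu\sum_Qb_Q|Q|\lesssim\Big\|\sum_lh_l\Big\|_1 .
\]
Since $\sum_l\omega_l*h_l\le\sum_Qb_Q\one_Q$ on $E$, the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{Bu} H.-Q. Bui, \emph{Weighted Besov and Triebel spaces: interpolation by the real method}, Hiroshima Math. J. \textbf{12} (1982), 581--605.

\bibitem{CT} A. P. Calder\'on and A. Torchinsky, \emph{Parabolic maximal functions associated with a distribution, II}, Adv. Math. \textbf{24} (1977), 101--171.

\bibitem{Fe} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. \textbf{124} (1970), 9--36.

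\bibitem{FRS} C. Fefferman, N. M. Rivi\`ere and Y. Sagher, \emph{Interpolation between $H^p$ spaces: the real method}, Trans. Amer. Math. Soc. \textbf{191} (1974), 75--81.

\bibitem{GHH} L. Grafakos, D. He and P. Honz\'ik, \emph{The H\"ormander multiplier theorem, II: The bilinear local $L^2$ case}, arXiv:1607.02622.

\bibitem{GHHN} L. Grafakos, D. He, P. Honz\'ik and H. V. Nguyen, \emph{The H\"ormander multiplier theorem, I: The linear case revisited}, Illinois J. Math. \textbf{61} (2017), 25--35.

\bibitem{GM} L. Grafakos and M. Masty\l o, \emph{Analytic families of multilinear operators}, Nonlinear Anal. \textbf{107} (2014), 47--62.

\bibitem{GMNT} L. Grafakos, A. Miyachi, H. V. Nguyen and N. Tomita, \emph{Multilinear Fourier multipliers with minimal Sobolev regularity, II}, J. Math. Soc. Japan \textbf{69} (2017), 529--562.

\bibitem{GMT} L. Grafakos, A. Miyachi and N. Tomita, \emph{On multilinear Fourier multipliers of limited smoothness}, Canad. J. Math. \textbf{65} (2013), 299--330.

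\bibitem{GN} L. Grafakos and H. V. Nguyen, \emph{Multilinear Fourier multipliers with minimal Sobolev regularity, I}, Colloq. Math. \textbf{144} (2016), 1--30.

\bibitem{GN2} L. Grafakos and H. V. Nguyen, \emph{The H\"ormander multiplier theorem, III: The complete bilinear case via interpolation}, arXiv:1607.02617.

\bibitem{GP} L. Grafakos and B. J. Park, \emph{Characterization of multilinear multipliers in terms of Sobolev space regularity}, arXiv:2003.11739.

\bibitem{GS} L. Grafakos and Z. Si, \emph{The H\"ormander multiplier theorem for multilinear operators}, J. Reine Angew. Math. \textbf{668} (2012), 133--147.

\bibitem{Ho} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{Li} P. I. Lizorkin, \emph{Multipliers of Fourier integrals and bounds of convolution in spaces with mixed norms. Applications}, Math. USSR-Izv. \textbf{4} (1970).

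\bibitem{MT} A. Miyachi and N. Tomita, \emph{Minimal smoothness conditions for bilinear Fourier multipliers}, Rev. Mat. Iberoam. \textbf{29} (2013), 495--530.

\bibitem{Pa} B. J. Park, \emph{On the failure of multilinear multiplier theorem with endpoint smoothness conditions}, Potential Anal. \textbf{56} (2022), 87--96.

\bibitem{Se} A. Seeger, \emph{Estimates near $L^1$ for Fourier multipliers and maximal functions}, Arch. Math. \textbf{53} (1989), 188--193.

\bibitem{ST} A. Seeger and W. Trebels, \emph{Embeddings for spaces of Lorentz--Sobolev type}, Math. Ann. \textbf{373} (2019), 1017--1056.

\bibitem{Sl} L. Slav\'ikov\'a, \emph{On the failure of the H\"ormander multiplier theorem in a limiting case}, arXiv:1805.09907.

\bibitem{To} N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. \textbf{259} (2010), 2028--2044.

\end{thebibliography}

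\end{document}
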